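\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Representations of the quantum Teichm\"uller space]
{A short proof of the classification of representations of the quantum Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonahon and Liu classified the irreducible representations of the polynomial core of the quantum Teichm\"uller space of a punctured surface $S$, up to a finite ambiguity, by homomorphisms $\pi_1(S)\to\PSL$. We give a short proof of their theorem, for roots of unity of both parities. The center of the Chekhov-Fock algebra is read off from numbers attached to the corners of a triangulation, and one localization handles all triangulations at once. We also point out an exceptional case on the thrice-punctured sphere.
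\end{abstract}

\maketitle

The quantum Teichm\"uller space of Chekhov and Fock \cite{CF} and of Kashaev \cite{Kas} is one of the places where quantum algebra visibly meets hyperbolic geometry. Bonahon and Liu \cite{BL} discovered that, at a root of unity, an irreducible representation of this object is essentially a homomorphism from a surface group to the isometry group of hyperbolic 3--space. Their theorem underlies later work on skein algebras \cite{BW} and on invariants of mapping classes \cite{GY}. The purpose of this article is to prove it with little more than linear algebra and cross-ratios.

Let $S$ be the complement of $p\geq1$ points in a closed connected oriented surface $\bar S$ of genus $g$, with $2g+p>2$. Each ideal triangulation $\lambda$ of $S$ has a \emph{Chekhov-Fock algebra} $\T^q_\lambda$, made of Laurent polynomials in skew-commuting variables $X_i$, one for each edge. Throughout, $q^2$ is a primitive $N$--th root of unity, and representations are finite-dimensional over $\C$. The elements $X_i^N$ are central, so an irreducible representation sends them to scalars $x_i\in\C^*$, which we call its \emph{weights}. Set
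\[
M=\begin{cases}N^p&\text{if $N$ is odd,}\\ 2^{2g}N^p&\text{if $N$ is even.}\end{cases}
\]

\begin{thm}\label{thm:CF}
The irreducible representations of $\T^q_\lambda$ have dimension $N^{3g+p-3}$ for odd $N$, and $2^{-g}N^{3g+p-3}$ for even $N$. Their isomorphism classes correspond bijectively to the choices of arbitrary weights $x_i\in\C^*$, of $N$--th roots of $p$ specific monomials in the weights and, for even $N$, of square roots of $2g$ further monomials. In particular, each system of weights occurs for exactly $M$ classes.
\end{thm}

The monomials are listed in Theorem~\ref{thm:CFprecise}. The proof in \cite{BL} first finds an integral normal form for the Weil-Petersson form $\sigma$, which governs the commutation of the $X_i$, by studying the homology of a branched double cover of $S$. That method is extended to train tracks in \cite{BW}, and the normal form is still the input used in \cite[\S3.3]{GY}. We need neither the cover nor the normal form. Only the kernel of $\sigma$ modulo $N$ matters, and Section~\ref{sect:WP} finds it from one observation: a vector lies in the kernel exactly when its corner numbers are constant around each puncture.

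The algebras $\T^q_\lambda$ all sit in one division algebra, the quantum Teichm\"uller space $\widehat\T^q_S$, and together they form its \emph{polynomial core} $\T^q_S$. A representation of the core is a compatible family of representations $\rho_\lambda$ of the $\T^q_\lambda$. On the geometric side, weights on the edges of $\lambda$ are the shear-bend coordinates of an \emph{enhanced homomorphism}, namely a homomorphism $r\colon\pi_1(S)\to\PSL$ with an equivariant choice of a fixed point for each peripheral subgroup. It is \emph{generic} if the two ends of every edge of every ideal triangulation receive distinct points. Finally, call an irreducible representation of the core \emph{degenerate} if it gives weight $-1$ to an edge along which a diagonal exchange can be performed. The main theorem is the following.

\begin{thm}\label{thm:main}
Assume that $q^N=(-1)^{N+1}$, and let $\rho$ be an irreducible representation of $\T^q_S$. If $S$ is the thrice-punctured sphere, assume that $\rho$ is not degenerate. Then the enhanced homomorphism defined by the weights of $\rho_\lambda$ is independent of $\lambda$, up to conjugation. An enhanced homomorphism is obtained in this way if and only if it is generic, and it then comes from exactly $M$ isomorphism classes of such representations.
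\end{thm}

This homomorphism is the \emph{hyperbolic shadow} of $\rho$. The delicate point in \cite{BL} is the transitivity of compatibility, which is proved there by following non-commutative denominators through a sequence of diagonal exchanges. We avoid this altogether. After one inverts the polynomials in the $X_i^N$ that do not vanish at the weights, all the Chekhov-Fock algebras become \emph{the same} subalgebra of $\widehat\T^q_S$, and a representation of the core is just a representation of that subalgebra.

\begin{thm}\label{thm:inj}
Assume that $q^N=(-1)^{N+1}$. Let $r\colon\pi_1(S)\to\PSL$ be injective, and let $\ell$ be the number of punctures around which $r$ is not parabolic. Exactly $2^\ell M$ isomorphism classes of irreducible representations of $\T^q_S$ have hyperbolic shadow $r$.
\end{thm}

These are Theorems 1--3 of \cite{BL}, with two adjustments. First, the proviso on the thrice-punctured sphere does not appear in \cite{BL}, but it cannot be dropped. Section~\ref{sect:sphere} gives a counterexample, and proves what remains true for degenerate representations. Second, $\ell$ must count elliptic peripheral elements along with loxodromic ones, since both have two fixed points.

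The invariants of surface diffeomorphisms of \cite{BL} follow quickly. For a pseudo-Anosov diffeomorphism $\varphi$, let $r_\varphi$ be the restriction to $\pi_1(S)$ of the holonomy of its hyperbolic mapping torus.

\begin{thm}\label{thm:inv}
Let $N$ be odd, let $q^N=1$, and let $\varphi$ be an orientation-preserving pseudo-Anosov diffeomorphism of $S$. Up to isomorphism, exactly one irreducible representation of $\T^q_S$ has shadow $r_\varphi$ and sends the puncture elements $P_1,\dots,P_p$ to the identity. A matrix $L^q_\varphi$ conjugates this representation to its pullback by $\varphi$, and $L^q_\varphi$ is determined by $q$ and $\varphi$ up to conjugation and scaling.
\end{thm}

Several of our ingredients have a history. Corner numbers are classical for normal curves, and are an additive version of Penner's $h$--lengths \cite{Pen}. Frohman, Kania-Bartoszynska and L\^e \cite{FKL} use them in their determination of the center of the skein algebra, which is the closest precedent that we know for Section~\ref{sect:WP}. By not dividing them by $2$, we treat all $N$ together and see where the factor $2^{2g}$ comes from. The rank of $\sigma$ is also computed, by induction on the surface, in \cite{FST}. That irreducible representations of a quantum torus are classified by central characters is standard (see \cite[\S2.2]{GY}), and we include the short argument. Lemma~\ref{lem:Frob} is the quantum Frobenius property of \cite{BL} and of Fock and Goncharov \cite[\S3.4]{FG2}. We prove it with a product formula, in the manner of the latter, which makes any discussion of parity unnecessary.

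The closest precedent for Section~\ref{sect:core} is due to Garoufalidis and Yu \cite[\S3.6]{GY}. For odd $N$ and a given generic character, they avoid denominators by passing to finite-dimensional quotients of the algebras. We use a localization instead. Because it lies inside $\widehat\T^q_S$, comparing it with the definition of compatibility in \cite{BL} takes one line, and this gives both directions of the classification. The description of enhanced homomorphisms by cross-ratios goes back to Thurston, and we use it in the form of \cite{FG1}. Genericity appears, for local representations, in \cite{BBL}.

No result of \cite{BL} is used. Beyond textbook facts, the proofs of Theorems~\ref{thm:CF}--\ref{thm:inj} quote only the two statements needed to define $\widehat\T^q_S$, which are recalled in Section~\ref{sect:QT}.

\section{The Chekhov-Fock algebra}\label{sect:CF}

Denote the punctures by $v_1,\dots,v_p$. An ideal triangulation $\lambda$ has $n=6g+3p-6$ edges $\lambda_1,\dots,\lambda_n$. We allow two sides of a triangle to be the same edge. Looking into a corner of a triangle towards its puncture, one sees an edge on the left and an edge on the right. Let $\sigma_{ij}$ be the number of corners with $\lambda_i$ on the left and $\lambda_j$ on the right, minus the number with $\lambda_j$ on the left and $\lambda_i$ on the right.

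The algebra $\T^q_\lambda$ has generators $X_1^{\pm1},\dots,X_n^{\pm1}$ and relations $X_iX_j=q^{2\sigma_{ij}}X_jX_i$. The monomials
\[
X^\alpha=q^{-\sum_{i<j}\sigma_{ij}\alpha_i\alpha_j}X_1^{\alpha_1}\cdots X_n^{\alpha_n},\qquad \alpha\in\Z^n,
\]
form a basis, and satisfy
\begin{equation}\label{eq:weyl}
X^\alpha X^\beta=q^{\alpha\cdot\sigma\beta}X^{\alpha+\beta},\qquad
X_iX^\alpha X_i^{-1}=q^{2(\sigma\alpha)_i}X^\alpha .
\end{equation}
We write $Y_i=X_i^N$ and $Y=(Y_1,\dots,Y_n)$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\draw (0,1)--(1,0)--(0,-1)--(-1,0)--cycle;
\draw[->] (0,-1)--(0,0.35);
\draw (0,0.35)--(0,1);
\node at (-.72,.7) {$\lambda_j$};
\node at (.72,.7) {$\lambda_k$};
\node at (.72,-.7) {$\lambda_l$};
\node at (-.75,-.7) {$\lambda_m$};
\node at (.24,-.1) {$\lambda_i$};
\end{tikzpicture}
\caption{}\label{fig}
\end{figure}

Orient an edge $\lambda_i$. In the universal cover, a lift of $\lambda_i$ is the diagonal of a square formed by two triangles. Label its sides as in Figure~\ref{fig}: the sides $\lambda_j$ and $\lambda_k$ meet the head of the diagonal, on its left and on its right, and $\lambda_l$ and $\lambda_m$ are respectively opposite to them. These indices need not be distinct. Reversing $\lambda_i$ exchanges $(j,k)$ with $(l,m)$. Each end of $\lambda_i$ is the left side of one corner and the right side of one corner, so
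\begin{equation}\label{eq:row}
(\sigma\alpha)_i=\alpha_k+\alpha_m-\alpha_j-\alpha_l .
\end{equation}

\section{The Weil-Petersson form modulo $N$}\label{sect:WP}

Let $\one=(1,\dots,1)$, and let $\kappa_a\in\Z^n$ be the vector whose $i$--th coordinate is the number of ends of $\lambda_i$ at the puncture $v_a$.

The graph dual to $\lambda$ is the 1--skeleton of a cell decomposition of $\bar S$, with one 2--cell around each puncture. Identify $\Z_2^n$ with its 1--chains modulo 2, where $\Z_N$ denotes $\Z/N\Z$. A chain is a cycle when its three coordinates on the sides of each triangle add up to $0$. The boundaries of the 2--cells are the $\kappa_a$, and the only relation between them is that their sum is $0$. Choose cycles $\eta_1,\dots,\eta_{2g}\in\{0,1\}^n$ representing a basis of $H_1(\bar S;\Z_2)$. Then
\begin{equation}\label{eq:basis}
\kappa_1,\dots,\kappa_{p-1},\eta_1,\dots,\eta_{2g}\ \text{ is a basis of the space of cycles modulo 2.}
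\end{equation}

\begin{prop}\label{prop:ker}
A vector $\alpha\in\Z_N^n$ satisfies $\sigma\alpha=0$ if and only if
\begin{equation}\label{eq:ker}
\alpha=c_0\one+\sum_{a=1}^{p-1}c_a\kappa_a+\frac N2\sum_{b=1}^{2g}e_b\eta_b
\end{equation}
with $c_0,\dots,c_{p-1}\in\Z_N$ and $e_b\in\Z_2$, where the last sum is omitted for odd $N$. The coefficients are unique, so the kernel has $M$ elements.
\end{prop}

\begin{proof}
Define the \emph{corner number} of $\alpha$ at a corner of a triangle to be the sum of its coordinates on the two adjacent sides, minus its coordinate on the opposite side. The two corners at the head of $\lambda_i$ have numbers $\alpha_i+\alpha_k-\alpha_l$ and $\alpha_i+\alpha_j-\alpha_m$. By \eqref{eq:row}, their difference is $(\sigma\alpha)_i$. Hence $\sigma\alpha=0$ if and only if all the corners at each puncture $v_a$ have the same number $u_a$. In that case, adding the numbers at two corners of a triangle gives
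\begin{equation}\label{eq:edge}
u_a+u_{a'}=2\alpha_i\qquad\text{whenever $\lambda_i$ joins $v_a$ to $v_{a'}$.}
\end{equation}

All corner numbers of $\one$ are $1$. Those of $\kappa_a$ are $2$ at $v_a$ and $0$ elsewhere. For even $N$ and $\beta\in\Z_2^n$, those of $\frac N2\beta$ all vanish exactly when $\beta$ is a cycle. So the vector \eqref{eq:ker} is in the kernel, with $u_p=c_0$ and $u_a=c_0+2c_a$ for $a<p$.

Conversely, let $\sigma\alpha=0$. Subtracting a multiple of $\one$, we arrange that $u_p=0$. The edges connect all the punctures, so \eqref{eq:edge} shows that every $u_a$ lies in $2\Z_N$. Subtracting multiples of $\kappa_1,\dots,\kappa_{p-1}$, we arrange that every $u_a$ is $0$. Now $2\alpha=0$ by \eqref{eq:edge}. If $N$ is odd, then $\alpha=0$. If $N$ is even, then $\alpha=\frac N2\beta$ for a cycle $\beta$, and \eqref{eq:basis} puts $\alpha$ in the form \eqref{eq:ker}.

For uniqueness, suppose that the vector \eqref{eq:ker} is zero. Its corner numbers give $c_0=0$ and $2c_a=0$. This suffices for odd $N$. For even $N$, each $c_a$ is a multiple of $\frac N2$, and the independence in \eqref{eq:basis} makes all the coefficients vanish.
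\end{proof}

\begin{rem}
Although we do not use it, the normal form of \cite{BL} follows. Over $\Z$, any antisymmetric form is a sum of $c$ zero blocks of size one and of blocks $\left(\begin{smallmatrix}0&-d_i\\ d_i&0\end{smallmatrix}\right)$ with $d_i>0$. Its kernel modulo $N$ has $N^c\prod\gcd(N,d_i)^2$ elements. Taking for $N$ a large prime, then $2$, then $2\prod d_i$, we find that $c=p$, that exactly $g$ of the $d_i$ are even, and that $\prod d_i=2^g$.
\end{rem}

\section{Representations of the Chekhov-Fock algebra}\label{sect:reps}

Set $H=X^{\one}$, $P_a=X^{\kappa_a}$ and, for even $N$, $A_b=X^{N\eta_b/2}$. These elements are central by \eqref{eq:weyl} and Proposition~\ref{prop:ker}. Write $Y^\alpha=\prod Y_i^{\alpha_i}$ and $x^\alpha=\prod x_i^{\alpha_i}$. Then $X^{N\alpha}=\varepsilon(\alpha)Y^\alpha$, where the sign
\[
\varepsilon(\alpha)=q^{-N^2\sum_{i<j}\sigma_{ij}\alpha_i\alpha_j}=\pm1
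\]
is $+1$ if $N$ is even or if $q^N=1$. Therefore
\begin{equation}\label{eq:roots}
H^N=\varepsilon(\one)Y^{\one},\qquad P_a^N=\varepsilon(\kappa_a)Y^{\kappa_a},\qquad A_b^2=Y^{\eta_b}.
\end{equation}
Here is the precise form of Theorem~\ref{thm:CF}.

\begin{thm}\label{thm:CFprecise}
An irreducible representation of $\T^q_\lambda$ has dimension $\sqrt{N^n/M}$. It is determined up to isomorphism by the non-zero scalars that it assigns to $Y_1,\dots,Y_n$, to $H,P_1,\dots,P_{p-1}$ and, for even $N$, to $A_1,\dots,A_{2g}$. Any non-zero scalars satisfying the relations \eqref{eq:roots} occur.
\end{thm}

Since $n-p=2(3g+p-3)$, this is the dimension stated in Theorem~\ref{thm:CF}.

\begin{proof}
Let $K=\{\alpha\in\Z^n;\ \sigma\alpha\equiv0\bmod N\}$, and let $\mathcal Z$ be the central subalgebra spanned by the $X^\alpha$ with $\alpha\in K$. By Proposition~\ref{prop:ker}, $\mathcal Z$ is a free module over $\C[Y_1^{\pm1},\dots,Y_n^{\pm1}]$, with basis the products
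\[
H^{c_0}\prod_{a<p}P_a^{c_a}\prod_bA_b^{e_b},\qquad 0\leq c_0,c_a<N,\quad 0\leq e_b<2 .
\]
So \eqref{eq:roots} is a complete set of relations for $\mathcal Z$, and the systems of scalars in the statement are exactly the algebra homomorphisms $\chi\colon\mathcal Z\to\C$.

By Schur's lemma, an irreducible representation factors through the quotient $\T_\chi=\T^q_\lambda/(\ker\chi)\T^q_\lambda$ for a unique $\chi$. It remains to show that every $\T_\chi$ is a matrix algebra of dimension $N^n/M$.

As $\alpha$ runs over coset representatives of $\Z^n/K$, the $X^\alpha$ form a basis of $\T^q_\lambda$ over $\mathcal Z$, and hence a basis of $\T_\chi$ over $\C$. There are $N^n/M$ of them. By \eqref{eq:weyl}, they are joint eigenvectors for the conjugations by $X_1,\dots,X_n$, with pairwise distinct systems of eigenvalues. A non-zero two-sided ideal is invariant under these conjugations, so it contains one of the $X^\alpha$, which is invertible. Thus $\T_\chi$ is simple, and it is a matrix algebra by Wedderburn's theorem.
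\end{proof}

\section{The quantum Teichm\"uller space}\label{sect:QT}

Suppose that the edge $\lambda_i$ separates two distinct triangles. The \emph{diagonal exchange} along $\lambda_i$ replaces it by the other diagonal of their union, and produces an ideal triangulation $\lambda'$. Any two ideal triangulations, considered up to isotopy, are connected by finitely many diagonal exchanges \cite{Hat,Pen}.

For $h\neq i$, let $s_h$ be the number of times that $h$ occurs in $(j,l)$, and $t_h$ the number of times that it occurs in $(k,m)$. An edge has two sides, so $s_h+t_h\leq2$. By \eqref{eq:row},
\begin{equation}\label{eq:comm}
X_hX_i=q^{2(s_h-t_h)}X_iX_h .
\end{equation}
Set $G_d(T)=\prod_{a=1}^d(1+q^{2a-1}T)$, with $G_0=1$. The algebra $\T^q_\lambda$ is an Ore domain, and we denote its division algebra of fractions by $\widehat\T^q_\lambda$.

\begin{thm}[Chekhov-Fock \cite{CF}, Liu \cite{Liu}]\label{thm:coord}
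There are algebra isomorphisms $\Phi_{\lambda\lambda'}\colon\widehat\T^q_{\lambda'}\to\widehat\T^q_\lambda$, for all pairs of ideal triangulations, such that $\Phi_{\lambda\lambda'}\circ\Phi_{\lambda'\lambda''}=\Phi_{\lambda\lambda''}$. For the diagonal exchange along $\lambda_i$, the generators of $\T^q_{\lambda'}$ are sent to $X'_i=X_i^{-1}$ and, for $h\neq i$, to
\begin{equation}\label{eq:qflip}
X'_h=\begin{cases}
G_{s_h}(X_i)\,X_h&\text{if }t_h=0,\\
G_{t_h}(X_i^{-1})^{-1}X_h&\text{if }s_h=0,\\
X_iX_h&\text{if }s_h=t_h=1.
\end{cases}
\end{equation}
\end{thm}

Formula \eqref{eq:qflip} collects the cases that \cite{Liu,BL} list separately. Renumbering the edges only renames the generators, and we ignore it. The \emph{quantum Teichm\"uller space} $\widehat\T^q_S$ is obtained by identifying all the $\widehat\T^q_\lambda$ through these isomorphisms. From now on every $\T^q_\lambda$ is a subalgebra of $\widehat\T^q_S$, and we assume that $q^N=(-1)^{N+1}$.

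Associate to the diagonal exchange the rational map $\mu\colon x\mapsto x'$ given by
\begin{equation}\label{eq:cflip}
x'_i=x_i^{-1},\qquad x'_h=(1+x_i)^{s_h}(1+x_i^{-1})^{-t_h}x_h\quad(h\neq i).
\end{equation}

\begin{lem}\label{lem:Frob}
The elements $Y'_h=(X'_h)^N$ are given by $Y'=\mu(Y)$.
\end{lem}

\begin{proof}
Since $q^2$ is a primitive $N$--th root of unity,
\begin{equation}\label{eq:GN}
G_N(T)=1-(-qT)^N=1+T^N ,
\end{equation}
and so $G_{dN}(T)=(1+T^N)^d$. If $XT=q^{2d}TX$, moving each $X$ to the right gives
\[
\bigl(G_d(T)^{\pm1}X\bigr)^N=\Bigl(\prod_{b=0}^{N-1}G_d(q^{2db}T)\Bigr)^{\pm1}X^N
=G_{dN}(T)^{\pm1}X^N=(1+T^N)^{\pm d}X^N .
\]
By \eqref{eq:comm}, this applies to the first line of \eqref{eq:qflip} with $T=X_i$, and to the second with $T=X_i^{-1}$. In the third line $X_i$ and $X_h$ commute, and the factor in \eqref{eq:cflip} reduces to $x_i$.
\end{proof}

\section{The polynomial core and its non-quantum shadow}\label{sect:core}

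We use the definition of \cite{BL}. A \emph{representation of the polynomial core} $\T^q_S$ is a family $\rho$ of representations $\rho_\lambda\colon\T^q_\lambda\to\End(V)$ with the following \emph{compatibility} property. For all $\lambda$ and $\lambda'$, each generator $X'_h$ of $\T^q_{\lambda'}$ can be written as $PQ^{-1}$ with $P,Q\in\T^q_\lambda$, in such a way that $\rho_\lambda(Q)$ is invertible and
\[
\rho_{\lambda'}(X'_h)=\rho_\lambda(P)\rho_\lambda(Q)^{-1}.
\]
An isomorphism is a linear isomorphism that intertwines all the $\rho_\lambda$ at once. The inverse of a matrix is a polynomial in that matrix, so all the $\rho_\lambda$ have the same image. Consequently $\rho$ is irreducible if and only if one, or equivalently each, $\rho_\lambda$ is irreducible. It then has weights $x^\lambda\in(\C^*)^n$ for every $\lambda$.

For $x\in(\C^*)^n$, define
\[
\OO_\lambda(x)=\bigl\{Pf(Y)^{-1};\ P\in\T^q_\lambda,\ f\text{ a polynomial with }f(x)\neq0\bigr\}\subset\widehat\T^q_S .
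\]
The denominators are central, so this is a subalgebra. A representation $\rho_\lambda$ with weights $x$ has a unique extension $\bar\rho_\lambda$ to $\OO_\lambda(x)$, given by $Pf(Y)^{-1}\mapsto\rho_\lambda(P)/f(x)$.

\begin{lem}\label{lem:agree}
Let $\rho$ be an irreducible representation of $\T^q_S$. If a generator $X'_h$ of some $\T^q_{\lambda'}$ belongs to $\OO_\lambda(x^\lambda)$, then $\rho_{\lambda'}(X'_h)=\bar\rho_\lambda(X'_h)$.
\end{lem}

\begin{proof}
With $P$ and $Q$ as in the definition of compatibility, apply $\bar\rho_\lambda$ to the equation $X'_hQ=P$.
\end{proof}

\begin{lem}\label{lem:local}
Let $\lambda'$ be obtained from $\lambda$ by the diagonal exchange along $\lambda_i$. If $x_i\neq-1$, then $\OO_{\lambda'}(\mu(x))\subset\OO_\lambda(x)$.
\end{lem}

\begin{proof}
The elements $1+Y_i^{\pm1}$ are units of $\OO_\lambda(x)$. By \eqref{eq:GN}, so are their factors $1+q^{2a-1}X_i^{\pm1}$, and hence so are all the $X'_h$. If $f(\mu(x))\neq0$, then $f\circ\mu$ is a quotient of two polynomials that do not vanish at $x$. So $f(Y')=(f\circ\mu)(Y)$ is also a unit of $\OO_\lambda(x)$.
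\end{proof}

Call a family $(x^\lambda)$ of weights \emph{coherent} if, for every diagonal exchange $\lambda\to\lambda'$ along an edge $\lambda_i$, we have $x^\lambda_i\neq-1$ and $x^{\lambda'}=\mu(x^\lambda)$.

\begin{thm}\label{thm:core}\leavevmode
\begin{enumerate}
\item[(a)] Unless $S$ is the thrice-punctured sphere, no irreducible representation of $\T^q_S$ is degenerate.
\item[(b)] The weights of a non-degenerate irreducible representation of $\T^q_S$ form a coherent family.
\item[(c)] Every coherent family is the family of weights of exactly $M$ isomorphism classes of irreducible representations of $\T^q_S$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Consider a diagonal exchange along $\lambda_i$. If $s_h=t_h$ for every $h$, the sides of the square are glued in adjacent pairs, and $S$ is the thrice-punctured sphere. Otherwise, since $\sum s_h=\sum t_h$, some $h$ has $s_h>t_h$, which forces $t_h=0$. Then $X'_h\in\T^q_\lambda$, and Lemmas~\ref{lem:agree} and \ref{lem:Frob} give $x^{\lambda'}_h=(1+x^\lambda_i)^{s_h}x^\lambda_h$. The left side is not $0$, so $x_i^\lambda\neq-1$.

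(b) For a diagonal exchange, all the $X'_h$ lie in $\OO_\lambda(x^\lambda)$ by Lemma~\ref{lem:local}. Lemmas~\ref{lem:agree} and \ref{lem:Frob} then give $x^{\lambda'}=\mu(x^\lambda)$.

(c) Apply Lemma~\ref{lem:local} to each diagonal exchange and to its reverse. It shows that the algebra
\[
\OO=\OO_\lambda(x^\lambda)
\]
is independent of $\lambda$. In particular it contains every Chekhov-Fock algebra.

Fix $\lambda$ and an irreducible representation $\rho_\lambda$ with weights $x^\lambda$. By Lemma~\ref{lem:agree}, the only possible way to complete it to a representation of the core is to let each $\rho_{\lambda'}$ be the restriction of $\bar\rho_\lambda\colon\OO\to\End(V)$. These restrictions are compatible. Indeed, for any $\lambda'$, each element of $\OO=\OO_{\lambda'}(x^{\lambda'})$ is of the form $PQ^{-1}$ with $P,Q\in\T^q_{\lambda'}$ and $Q$ a unit of $\OO$. They have weights $x^{\lambda'}$, by Lemma~\ref{lem:Frob} and induction on the number of diagonal exchanges.

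Thus $\rho\mapsto\rho_\lambda$ is a bijection between the irreducible representations of $\T^q_S$ and of $\T^q_\lambda$ with the given weights. It respects isomorphisms, so Theorem~\ref{thm:CF} gives the count.
\end{proof}

\section{Cross-ratios and the hyperbolic shadow}\label{sect:shadow}

Give $S$ a complete hyperbolic metric of finite area, and let $\Pi\subset\partial\mathbb H^2$ be the set of parabolic fixed points of $\pi_1(S)$. Their stabilizers are the peripheral subgroups. Every ideal triangulation $\lambda$ lifts to a tessellation $\widetilde\lambda$ of $\mathbb H^2$ with vertex set $\Pi$, whose dual graph is a tree.

An \emph{enhanced homomorphism} is a pair $(r,z)$, where $r\colon\pi_1(S)\to\PSL$ is a homomorphism and $z\colon\Pi\to\C\cup\{\infty\}$ satisfies $z\circ\gamma=r(\gamma)\circ z$ for all $\gamma\in\pi_1(S)$. It is \emph{$\lambda$--generic} if $z$ separates the two ends of each edge of $\widetilde\lambda$, and \emph{generic} if this holds for all $\lambda$.

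For a $\lambda$--generic pair, orient a lift of $\lambda_i$. Let $z_+$, $z_-$, $z_L$, $z_R$ be the values of $z$ at its head, at its tail, and at the left and right vertices of the surrounding square. The \emph{weight} of $\lambda_i$ is
\begin{equation}\label{eq:cross}
x_i=-\frac{z_L-z_+}{z_L-z_-}\cdot\frac{z_R-z_-}{z_R-z_+}\in\C^*,
\qquad\text{or}\quad x_i=\frac{z_R-z_-}{z_--z_L}\ \text{ if }z_+=\infty .
\end{equation}
It does not depend on the lift or on its orientation. The map $z$ spans a pleated surface in $\mathbb H^3$ with monodromy $r$, and the $x_i$ are its exponential shear-bend parameters. So $r$ is the homomorphism that \cite{BL} attaches to these weights.

\begin{lem}\label{lem:weights}
The weights give a bijection from the set of conjugacy classes of $\lambda$--generic enhanced homomorphisms to $(\C^*)^n$.
\end{lem}

\begin{proof}
Given $x\in(\C^*)^n$, consider the maps $z$ that separate the ends of the edges of $\widetilde\lambda$ and satisfy \eqref{eq:cross} at each of them. Choose three distinct values at the vertices of one triangle, and move outwards in the dual tree. Each edge that we cross leads to one new vertex, where \eqref{eq:cross} prescribes a unique value, distinct from the values at the ends of that edge. So such maps $z$ exist, and $\PSL$ acts simply transitively on them. If $z$ is one of them, so is $z\circ\gamma$. Hence $z\circ\gamma=r(\gamma)\circ z$ for a unique $r(\gamma)$, and uniqueness makes $r$ a homomorphism.
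\end{proof}

\begin{lem}\label{lem:flip}
Let $(r,z)$ be $\lambda$--generic with weights $x$, and let $\lambda'$ be obtained by the diagonal exchange along $\lambda_i$. Then $(r,z)$ is $\lambda'$--generic if and only if $x_i\neq-1$, and in that case its weights for $\lambda'$ are $\mu(x)$.
\end{lem}

\begin{proof}
Normalize one square so that $(z_+,z_-,z_L,z_R)=(\infty,0,-1,x_i)$. The new diagonal joins $-1$ to $x_i$. This proves the first claim, and \eqref{eq:cross} gives it the weight $x_i^{-1}$.

The weight of any other edge is a product of two factors, one for each adjacent triangle, so we can treat its two sides separately. For the side $\lambda_j$, which runs from $-1$ to $\infty$, the right vertex moves from $0$ to $x_i$. This multiplies the weight by $1+x_i$. For the side $\lambda_k$, which runs from $x_i$ to $\infty$, the left vertex moves from $0$ to $-1$. This multiplies the weight by $x_i/(1+x_i)$. Reversing $\lambda_i$ gives the same two factors for $\lambda_l$ and $\lambda_m$. This is \eqref{eq:cflip}.
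\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:flip}, the weights of a generic enhanced homomorphism form a coherent family. Conversely, given a coherent family, let $(r,z)$ correspond to one $x^\lambda$ by Lemma~\ref{lem:weights}. Applying Lemma~\ref{lem:flip} along sequences of diagonal exchanges, we see that $(r,z)$ is $\lambda'$--generic with weights $x^{\lambda'}$ for every $\lambda'$. So coherent families correspond bijectively to conjugacy classes of generic enhanced homomorphisms, and Theorem~\ref{thm:core} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
An enhancement of $r$ amounts to the choice of a fixed point for one peripheral subgroup at each puncture, so there are $2^\ell$ of them. We use the fact that the stabilizer of a point of $\C\cup\{\infty\}$ in $\PSL$ is solvable, and therefore contains no non-abelian free group.

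The stabilizers of two distinct points of $\Pi$ do not commute, so they generate a non-abelian free subgroup of $\pi_1(S)$. Hence every enhancement $z$ is injective, and in particular generic.

If two different enhancements were conjugate, a non-trivial element of $\PSL$ would centralize the image of $r$. That image would preserve the one or two fixed points of this element, and a subgroup of index at most 2 would fix a point, which is impossible. Theorem~\ref{thm:main} now gives $2^\ell M$ classes. On the thrice-punctured sphere, degenerate representations contribute nothing, by Proposition~\ref{prop:sphere} below.
\end{proof}

We record one more consequence of \eqref{eq:cross}. Let $v\in\Pi$ lie above $v_a$, and normalize so that $z(v)=\infty$. Let $w_b$, for $b\in\Z$, be the values of $z$ at the successive neighbors of $v$ in $\widetilde\lambda$, from left to right. The edge leading from the $b$--th neighbor to $v$ has weight $(w_{b+1}-w_b)/(w_b-w_{b-1})$. If $d$ ends of edges converge to $v_a$, a generator $\gamma$ of the stabilizer of $v$ satisfies $r(\gamma)w_b=w_{b+d}$. Multiplying $d$ consecutive weights, we find that
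\begin{equation}\label{eq:periph}
r(\gamma)\text{ is an affine map with linear coefficient }x^{\kappa_a}.
\end{equation}

\section{The thrice-punctured sphere}\label{sect:sphere}

Let $S$ be the thrice-punctured sphere. Here $n=p=3$, so Proposition~\ref{prop:ker} shows that $\sigma$ vanishes modulo every $N$. Hence $\sigma=0$, and $s_h=t_h$ for every diagonal exchange. The coordinate changes \eqref{eq:qflip} are therefore monomial, and all the $\T^q_\lambda$ are the same commutative algebra of Laurent polynomials. The irreducible representations of the core are the characters of this algebra. Their weights always satisfy $x^{\lambda'}=\mu(x^\lambda)$, where $\mu$ is now a monomial map. Let $r_\lambda$ be the homomorphism that Lemma~\ref{lem:weights} associates to $x^\lambda$.

\begin{prop}\label{prop:sphere}
For every irreducible representation $\rho$ of $\T^q_S$, the function $\gamma\mapsto(\operatorname{tr}r_\lambda(\gamma))^2$ is independent of $\lambda$. If $\rho$ is degenerate, no $r_\lambda$ is injective. There is a degenerate $\rho$ for which the $r_\lambda$ are not all conjugate.
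\end{prop}

\begin{proof}
The construction in Lemma~\ref{lem:weights} is continuous in the weights. For a diagonal exchange, the two trace functions agree when $x_i\neq-1$ by Lemma~\ref{lem:flip}, and hence everywhere.

If some $r_\lambda$ is injective, its enhancement is generic, as we saw in the proof of Theorem~\ref{thm:inj}. The resulting coherent family agrees with the weights of $\rho$ at $\lambda$. Both transform by the maps $\mu$, so they agree everywhere, and $\rho$ is not degenerate.

Finally, let $\lambda$ have one edge between each pair of punctures, and let $\rho$ send each $X_i$ to an $N$--th root of $-1$. The weights $(-1,-1,-1)$ are realized by the map $z$ that takes the value $0$, $1$ or $\infty$ according to the underlying puncture. So $r_\lambda$ is trivial. After a diagonal exchange, the two other edges have weight $1$, and each of them is the only edge ending at some puncture. At such a puncture the points $w_b$ above are equally spaced, and $r_{\lambda'}(\gamma)$ is a non-trivial translation.
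\end{proof}

\section{Invariants of surface diffeomorphisms}\label{sect:inv}

This application requires three more published results. Let $\varphi$ be an orientation-preserving pseudo-Anosov diffeomorphism. Its mapping torus has a complete hyperbolic metric of finite volume \cite{Thu,Ota}, whose holonomy is unique up to conjugation \cite{Pra}. The restriction $r_\varphi$ of the holonomy to $\pi_1(S)$ is injective, is parabolic around each puncture, and is conjugate to $r_\varphi\circ\varphi_*$. The third result is that the coordinate changes $\Phi_{\lambda\lambda'}$ respect each of the elements $P_a$ \cite{Liu}.

The diffeomorphism $\varphi$ gives isomorphisms $\varphi_\lambda\colon\T^q_\lambda\to\T^q_{\varphi(\lambda)}$, sending the generator of an edge to the generator of its image. They commute with the coordinate changes. The \emph{pullback} $\varphi^*\rho$ of a representation of the core is the family of the $\rho_{\varphi(\lambda)}\circ\varphi_\lambda$. Its weights on $\lambda$ are the weights of $\rho$ on $\varphi(\lambda)$. So if $\rho$ has shadow $r$, then $\varphi^*\rho$ has shadow $r\circ\varphi_*$.

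\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The homomorphism $r_\varphi$ has a unique enhancement, which is generic. Fix $\lambda$, and let $x$ be the corresponding weights. By \eqref{eq:periph}, $x^{\kappa_a}=1$ for every $a$. We have $\sum_a\kappa_a=2\cdot\one$, and $\sigma\kappa_a=0$ over $\Z$ because this holds modulo every $N$. It follows that $x^{\one}=\pm1$ and that $H^2=P_1\cdots P_p$.

A representation therefore sends all the $P_a$ to $1$ exactly when it sends $P_1,\dots,P_{p-1}$ and $H^2$ to $1$. Since $N$ is odd, $x^{\one}$ has exactly one $N$--th root whose square is $1$. By Theorem~\ref{thm:CFprecise} and the bijection in the proof of Theorem~\ref{thm:core}(c), there is a unique isomorphism class $\rho_\varphi$ with the required properties.

The pullback $\varphi^*\rho_\varphi$ has the same properties, because $r_\varphi\circ\varphi_*$ is conjugate to $r_\varphi$ and because $\varphi$ permutes the $P_a$. So some matrix $L^q_\varphi$ conjugates $\rho_\varphi$ to $\varphi^*\rho_\varphi$. It is unique up to scaling by Schur's lemma, and replacing $\rho_\varphi$ by an isomorphic representation conjugates it.
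\end{proof}

The preferred representation of \cite{BL} sends $H$ and all the $P_a$ to the identity. It is therefore $\rho_\varphi$, and $L^q_\varphi$ is the invariant defined there. The connectedness argument by which \cite{BL} determines the sign of $x^{\one}$ is not needed for its construction.

\end{document}
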